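\documentclass[journal,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\E{\mathbb E}
\def\P{\mathrm{Pr}}
\def\KL{\mathrm{KL}}
\def\eps{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Distilled Planning: Adaptive Sampling for Markov Decision
Processes without Logarithmic Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adaptive sampling removes the last logarithmic factor from the sample
complexity of reinforcement learning with a simulator. Consider a
discounted Markov decision process with $S$ states, $A$ actions and
effective horizon $H$. The best previous guarantees for finding an
$\eps$-optimal policy have order $SAH^3\eps^{-2}\log(SA/\delta)$, and
non-adaptive sampling cannot improve on this. We give an adaptive
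procedure which, for $\eps\le\sqrt H$ and a given initial distribution,
succeeds with probability $1-\delta$ using
$O(SAH^3\eps^{-2}\log(1/\delta))$ samples. If optimality is required from
every initial state, $O(SAH^3\eps^{-2}\log(S/\delta))$ samples suffice.
Lower bounds for arbitrary adaptive procedures show that both rates are
optimal up to absolute constants.
\end{abstract}

\section{Introduction}

A basic question in reinforcement learning is how many simulated
transitions are needed to find a nearly optimal policy. The polynomial
part of the answer is well understood. The optimal upper bounds, however,
come from sampling all state-action pairs equally and taking a union
bound, and so they contain the logarithm of the number of pairs. For
multi-armed bandits, adaptive sampling is known to remove this logarithm
\cite{emm}. Whether it can be removed for Markov decision processes
(MDPs), while keeping the optimal dependence on the horizon, has remained
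open. This paper shows that it can.

We consider an MDP with $S$ states, $A$ actions, rewards in $[0,1]$ and
discount factor $\gamma\in(0,1)$, and write
\[
N=SA,\qquad H=1/(1-\gamma).
\]
A \emph{query} to a pair $i=(s,a)$ returns an independent draw $(r,s')$ of
the reward and the next state \cite{ks}. A procedure is \emph{adaptive} if
its choice of pairs may depend on earlier answers. Let $V^\pi(s)$ be the
expected discounted reward of a policy $\pi$ started at $s$, and let
$V^*=\max_\pi V^\pi$. There are two standard goals, each to be met with
probability at least $1-\delta$.
\begin{itemize}
\item \emph{Planning from a given start}: for a given distribution $\rho$
on the states, find $\pi$ with $\ip{\rho}{V^*-V^\pi}\le\eps$.
\item \emph{Planning from every start}: find $\pi$ with
$\|V^*-V^\pi\|_\infty\le\eps$.
\end{itemize}
The sample complexity is the worst-case number of queries. Throughout,
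$C$ and $c$ denote positive absolute constants and logarithms are natural.

Our sampling rule resembles the Distilled Sensing method of Haupt, Castro and
Nowak \cite{hcn} for sparse signals. That method measures all coordinates
crudely, retains the promising ones, and repeats. A null coordinate
survives a step with probability $1/2$, so the number of measurements only
doubles, while the survivors are measured with growing precision. This
removes a logarithm of the dimension from the required signal-to-noise
ratio.

In an MDP, discarding pairs outright is dangerous. The promise of a pair
depends on the unknown values of its successors, and the loss of one pair
may cut off every good policy. Our \emph{allocation} keeps every pair,
but can be described in terms of retention. An item retained with probability $z$ at each
step is measured $1/(1-z)$ times on average. We give each pair a retention
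probability $z_i$ that grows with its estimated advantage, keep
$\sum_i1/(1-z_i)=2N$, and query in proportion to $1/(1-z_i)$. The main
contribution is to show that this allocation costs no logarithmic factor
and also adapts to the variance of the observations. The latter property
is what yields $H^3$.

Several ingredients have earlier sources. Solving an MDP as a game
between an occupancy measure and a value function is the approach of
\cite{wang,cheng,js}; the bound in \cite{js} has $H^4$ and logarithmic
factors. Audibert and Bubeck \cite{ab} removed the logarithm from bandit
regret by changing the potential function, and logarithmic barriers are
known to give variance-dependent regret \cite{wl}. Our estimate of the
value function uses exponential weights and a PAC-Bayes inequality
\cite{catoni}. Lemma~\ref{lem:comp} is a pointwise form of the total
variance argument of \cite{lh,amk}.

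Section~\ref{sec:na} reviews what non-adaptive sampling can achieve.
Section~\ref{sec:main} describes the procedure and states the results, and
Section~\ref{sec:an} proves the upper bounds. Section~\ref{sec:con}
discusses what remains open. The lower bounds are proved in the appendix.

\section{Review of Planning from Non-adaptive Samples}\label{sec:na}

Azar, Munos and Kappen \cite{amk} obtained the rate
$NH^3\eps^{-2}\log(N/\delta)$ for small $\eps$. The range of $\eps$ for
which a policy can be found was enlarged in \cite{sid,aky,li}, at the cost
of further logarithms of $H$ or $1/\eps$. We will use one of these results
in a remark.

\begin{theorem}[\cite{aky}]\label{thm:aky}
Suppose that the rewards are known and $\eps\le\sqrt H$. After
$CH^3\eps^{-2}\log(2NH/\delta)$ queries to each pair, an optimal
stationary policy of the empirical model is $\eps$-optimal at every state
with probability at least $1-\delta$.
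\end{theorem}

In the recent work of Zurek and Chen \cite{zc}, the only remaining
logarithm is $\log(N/\delta)$. They prove a lower bound for policy
optimization under non-adaptive sampling, and they report gaps in the
proof of the adaptive lower bound for $Q^*$-estimation in \cite{amk}. On
the adaptive side, Even-Dar, Mannor and Mansour \cite{emm} removed
$\log A$ by running a bandit algorithm at each state. Their bound keeps
$\log S$ and has a higher power of $H$.

All our lower bounds are stated under the conditions
\begin{equation}\label{eq:range}
S\ge5,\quad A\ge2,\quad\gamma\ge1/2,\quad\eps\le10^{-5}H,\quad
\delta\le1/200,
\end{equation}
and hold even if the rewards are known. The following standard consequence
of Fano's inequality shows that fixing the start does not help a
non-adaptive procedure. A proof is in the appendix.

\begin{theorem}\label{thm:na}
Assume \eqref{eq:range} and $S\le A^H$. Non-adaptive planning from a
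single given state requires $cNH^3\eps^{-2}\log(N/\delta)$ queries.
\end{theorem}

\section{Main Results: Planning from Adaptive Samples}\label{sec:main}

The basic step of our procedure is a \emph{pass}, described in
Algorithm~1. It keeps a score $G_i$ for each pair and a density $p_t$ over
candidate value functions. Initially all retention probabilities equal
$1/2$. Each observation is split in two: a share $1-z$ updates the score
of the queried pair, and a share $z$ updates the density.

\medskip\hrule\smallskip
\noindent\textbf{Algorithm 1: One pass of Distilled Planning.}
\smallskip\hrule\smallskip
\noindent\textbf{Input:} $\eps\in(0,H]$, $\delta\in(0,1/2]$, a
distribution $\rho$, and a reference $W\in[0,H]^S$. Put
\[
\eta=\frac{\eps}{1000H^2},\quad B=\eps+\sqrt H,\quad
\Lambda=\log\frac B{\sqrt H},\quad L=\log\frac4\delta,\quad
T=\Big\lceil\frac{10^5S(AL+\Lambda)H^3}{\eps^2}\Big\rceil.
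\]
\textbf{Initialize:} $G_i=0$ for all $i$. Let $p_1$ be the density on
$\mathcal V=[-H,2H]^S$ proportional to $\exp(-\|v-W\|_1/B)$.

\noindent\textbf{Distillation:} for $t=1,\dots,T$,
\begin{enumerate}
\item \emph{Allocate.} Let $z_{t,i}=\exp(\eta G_i-\lambda_t)$, where
$\lambda_t>\eta\max_iG_i$ is the unique solution of
$\sum_i1/(1-z_{t,i})=2N$. Define the probability vector
$\mu_{t,i}=z_{t,i}/(N(1-z_{t,i}))$. Let $v_t$ be the mean of $p_t$.
\item \emph{Observe.} Draw $I_t=(s_t,a_t)$, choosing pair $i$ with
probability $1/(2N(1-z_{t,i}))$. Query it to obtain $(r_t,s_t')$. Write
$z_t=z_{t,I_t}$ and $\Delta_t(v)=r_t+\gamma v(s_t')-v(s_t)$.
\item \emph{Refine.} Add $(1-z_t)y_t$ to $G_{I_t}$ and set
$p_{t+1}\propto p_te^{-\eta f_t}$, where
\[
y_t=\Delta_t(v_t)+2\eta\Delta_t(v_t)^2,\qquad
f_t(v)=\frac{\ip\rho v}{2H}+z_t\big(\Delta_t(v)+12\eta\Delta_t(v)^2\big).
\]
\end{enumerate}
\textbf{Output:} With $\bar\mu$ and $\bar v$ the averages of $\mu_t$ and
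$v_t$, return
\[
\pi(a|s)=\frac{\bar\mu(s,a)}{\sum_b\bar\mu(s,b)},\qquad
U(s)=\bar v(s)+\frac{2NH}T\max_iG_i.
\]
\hrule\medskip

Passes are run with successively halved values of $\eps$, and the vector
$U$ from one pass serves as the reference for the next. In the theorems
below, $\eps\in(0,H]$, $\delta\in(0,1/2]$ and
$\Lambda=\log(1+\eps/\sqrt H)$.

\begin{theorem}\label{thm:start}
For every $\rho$, there is an adaptive procedure that makes at most
\[
C\,\frac{S\,(A\log(1/\delta)+\Lambda)\,H^3}{\eps^2}
\]
queries and, with probability at least $1-\delta$, returns a stationary
randomized policy with $\ip\rho{V^*-V^\pi}\le\eps$.
\end{theorem}

\begin{theorem}\label{thm:all}
There is an adaptive procedure that makes at most
\[
C\,\frac{S\,(A+\Lambda)\,H^3}{\eps^2}\log\frac S\delta
\]
queries and, with probability at least $1-\delta$, returns a policy $\pi$
and a vector $\widehat V$ with $\|V^*-V^\pi\|_\infty\le\eps$ and
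$\|V^*-\widehat V\|_\infty\le\eps$. The policy chooses a stationary policy
at random, according to the initial state, and then follows it.
\end{theorem}

\begin{theorem}\label{thm:lb}
Assume \eqref{eq:range}. For arbitrary adaptive procedures, even those
that return history-dependent policies, the following hold.
\begin{itemize}
\item[(i)] For some $\rho$, planning from $\rho$ requires
$cNH^3\eps^{-2}$ queries.
\item[(ii)] If $S\le A^H$, planning from a single given state requires
$cNH^3\eps^{-2}\log(1/\delta)$ queries.
\item[(iii)] Planning from every start requires
$cNH^3\eps^{-2}\log(S/\delta)$ queries.
\end{itemize}
\end{theorem}

The term $\Lambda$ is $O(A)$ if $\eps\le\sqrt H$, and it is $O(A)$ for all
$\eps$ if $A\ge\log H$. In either case, under \eqref{eq:range}, the bounds
match. Planning from a given start has sample complexity
$\Theta(SAH^3/\eps^2)$ at constant confidence, and
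$\Theta(SAH^3\eps^{-2}\log(1/\delta))$ for all $\delta$ when $S\le A^H$.
By Theorem~\ref{thm:na}, adaptivity then saves a factor of order
$\log(SA)$ at constant confidence. Planning from every start has sample
complexity $\Theta(SAH^3\eps^{-2}\log(S/\delta))$, so there $\log A$ can be
removed and $\log S$ cannot.

\section{Analysis of Distilled Planning}\label{sec:an}

We first analyze one pass. For a pair $i=(s,a)$, let $d_i(v)$ and $q_i(v)$
be the first and second moments of $r+\gamma v(s')-v(s)$ in a query to
$i$. Let $\E_t$ denote expectation given everything that precedes the draw
of $I_t$.

For $v\in\mathcal V$ we have $|\Delta_t(v)|\le4H$, and hence
$\eta|\Delta_t(v)|\le1/250$. Also $|\ip\rho v|\le2H$ and $0<z_t<1$. It
follows that
\begin{equation}\label{eq:small}
\eta|y_t|\le\tfrac14,\quad y_t^2\le2\Delta_t(v_t)^2,\quad
\eta|f_t(v)|\le1,\quad f_t(v)^2\le2+4z_t\Delta_t(v)^2.
\end{equation}
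The sampling probabilities are chosen so that, for any array $(a_i)$,
\begin{equation}\label{eq:split}
\E_t[(1-z_t)a_{I_t}]=\frac1{2N}\sum_ia_i,\qquad
\E_t[z_ta_{I_t}]=\frac12\ip{\mu_t}a.
\end{equation}
We repeatedly use $e^x\le1+x+x^2$ for $|x|\le1$.

\subsection{Distillation: Bound the Scores, Retain the Optimal Pairs}

\begin{lemma}\label{lem:score}
On every run, the final scores satisfy
\[
N\max_iG_i\le\frac{2N}\eta+
\sum_{t=1}^Tz_t\big(\Delta_t(v_t)+8\eta\Delta_t(v_t)^2\big).
\]
\end{lemma}

\begin{proof}
Consider the potential
\[
\Psi(G)=\min_{\lambda>\eta\max_iG_i}
\Big\{N\lambda-\sum_i\log\big(1-e^{\eta G_i-\lambda}\big)\Big\}.
\]
The expression is convex in $\lambda$, and its derivative at step $t$
vanishes at $\lambda_t$. We have $\Psi(0)=2N\log2\le2N$ and
$\Psi(G)\ge N\eta\max_iG_i$.

Fix $t$, and write $z=z_t$, $y=y_t$ and $h=\eta(1-z)y$. The update
multiplies $e^{\eta G_{I_t}-\lambda_t}$ by $e^h$, and
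\[
\frac{1-ze^h}{1-z}=1-\frac z{1-z}(e^h-1)\ge1-a,
\qquad a:=z(\eta y+\eta^2y^2).
\]
Here $|a|\le\frac54z\eta|y|\le\frac5{16}$, so $\lambda_t$ remains
admissible after the update. Evaluating the new potential at $\lambda_t$
shows that $\Psi$ increases by at most
\[
-\log(1-a)\le a+a^2\le z(\eta y+3\eta^2y^2).
\]
By \eqref{eq:small}, $y+3\eta y^2\le\Delta_t(v_t)+8\eta\Delta_t(v_t)^2$.
Summing over $t$ and dividing by $\eta$ gives the claim.
\end{proof}

The next lemma uses only the pairs of one fixed optimal policy, so it
needs no union bound over pairs.

\begin{lemma}\label{lem:keep}
Let $\tau=2NH/(\eta T)$. For every reference $W$ and every state $s$,
\[
\E\exp\big((V^*(s)-U(s))/\tau\big)\le1.
\]
\end{lemma}

\begin{proof}
Let $\nu_i=(1-\gamma)\sum_{j\ge0}\gamma^j\P(\text{pair $i$ is used at time
$j$})$ for an optimal policy started at $s$. This is a probability vector,
and a telescoping sum gives
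\begin{equation}\label{eq:tel}
\ip\nu{d(v)}=(V^*(s)-v(s))/H\quad\text{for all }v.
\end{equation}
Put $Y_t=\nu_{I_t}(1-z_t)y_t$. By \eqref{eq:small} and \eqref{eq:split},
\[
\E_tY_t=\frac{\ip\nu{d(v_t)+2\eta q(v_t)}}{2N},\qquad
\E_tY_t^2\le\frac{2\ip\nu{q(v_t)}}{2N}.
\]
The terms in $q$ cancel in $1-\eta\E_tY_t+\eta^2\E_tY_t^2$. Therefore
$\E_te^{-\eta Y_t}\le\exp(-\eta\ip\nu{d(v_t)}/(2N))$. Iterating and using
\eqref{eq:tel}, we obtain
\[
\E\exp\Big(\frac{V^*(s)-\bar v(s)}\tau-\eta\sum_tY_t\Big)\le1.
\]
Finally,
$\eta\sum_tY_t=\eta\ip\nu G\le\eta\max_iG_i=(U(s)-\bar v(s))/\tau$.
\end{proof}

\subsection{The Output of a Pass}

Lemma~\ref{lem:keep} says that $U$ is unlikely to lie much below $V^*$.
The next two lemmas show that, on average under $\rho$, it does not lie
much above $V^\pi$.

\begin{lemma}\label{lem:critic}
With probability at least $1-e^{-L}$, every distribution $Q$ on
$\mathcal V$ satisfies
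\[
\ip\rho U\le\E_{v\sim Q}\big[\ip\rho v+H\ip{\bar\mu}{d(v)+16\eta q(v)}\big]
+8\eta H+\frac{2H}{\eta T}\big(2N+2\KL(Q\|p_1)+L\big).
\]
\end{lemma}

\begin{proof}
We use twice the inequality
$\E_QF\le\KL(Q\|p_1)+\log\E_{p_1}e^F$, valid for bounded $F$. Define the
convex function
\[
g_t(v)=\frac{\ip\rho v}{2H}+z_t\big(\Delta_t(v)+8\eta\Delta_t(v)^2\big).
\]
Lemma~\ref{lem:score} and the definition of $U$ give
\begin{equation}\label{eq:one}
\frac T{2H}\ip\rho U\le\frac{2N}\eta+\sum_tg_t(v_t).
\end{equation}
By \eqref{eq:small}, $g_t\le f_t-\eta f_t^2+2\eta$ on $\mathcal V$.
Moreover
\[
\log\E_{p_1}e^{-\eta\sum_tf_t}=\sum_t\log\E_{p_t}e^{-\eta f_t}
\le-\eta\sum_t\E_{p_t}[f_t-\eta f_t^2].
\]
Taking $F=-\eta\sum_tf_t$ and applying Jensen's inequality to $g_t$, we get
\begin{equation}\label{eq:two}
\sum_tg_t(v_t)\le2\eta T+\sum_t\E_Qf_t+\frac{\KL(Q\|p_1)}\eta.
\end{equation}

For fixed $v$, let $h_t(v)=\E_tf_t(v)+\eta\E_tf_t(v)^2$. Then
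$\E_te^{\eta(f_t(v)-h_t(v))}\le1$. By Fubini's theorem and Markov's
inequality, $\E_{p_1}e^{\eta\sum_t(f_t-h_t)}\le e^L$ with probability at
least $1-e^{-L}$. On this event, for every $Q$,
\begin{equation}\label{eq:three}
\sum_t\E_Qf_t\le\sum_t\E_Qh_t+\frac{\KL(Q\|p_1)+L}\eta.
\end{equation}
By \eqref{eq:small} and \eqref{eq:split},
\[
h_t(v)\le\frac{\ip\rho v}{2H}+\frac12\ip{\mu_t}{d(v)+16\eta q(v)}+2\eta.
\]
Combine this with \eqref{eq:one}--\eqref{eq:three} and multiply by $2H/T$.
\end{proof}

\begin{lemma}\label{lem:comp}
On every run there is a distribution $Q$ on $\mathcal V$ such that
\begin{align*}
\E_{v\sim Q}\big[\ip\rho v+H\ip{\bar\mu}{d(v)+16\eta q(v)}\big]
&\le\ip\rho{V^\pi}+339\eta H^2,\\
\KL(Q\|p_1)&\le S(\Lambda+1)+\|V^\pi-W\|_1/B.
\end{align*}
\end{lemma}

\begin{proof}
Write $V=V^\pi$ and $\kappa=128\eta$, so that $\kappa H\le1/2$. Set
$u(s)=V(s)-\kappa V(s)^2$; then $0\le u\le V\le H$. Let $Q$ be the law of
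$v=u+\xi$, with $\xi$ uniform on $[-\sqrt H,\sqrt H]^S$. It is supported
in $\mathcal V$, and $\E_Q\ip\rho v\le\ip\rho V$.

Fix a state $s$. Draw $a\sim\pi(\cdot|s)$ and then $(r,s')$, and write
$\Delta(v)=r+\gamma v(s')-v(s)$. Define
\begin{align*}
X&=\gamma V(s')-V(s),\\
Z&=\gamma V(s')^2-V(s)^2=X^2+2V(s)X+\gamma(1-\gamma)V(s')^2.
\end{align*}
Then $\Delta(u)=r+X-\kappa Z$. The Bellman equation gives
$\E X=-\E r\ge-1$, so $\E Z\ge\E X^2-2H$ and
\[
\E\Delta(u)\le-\kappa\E X^2+2\kappa H.
\]
Also $|Z|\le2H|X|+H$, which gives $|\Delta(u)|\le2|X|+3/2$ and
$\Delta(u)^2\le8X^2+9/2$. Adding $\xi$ leaves the mean of $\Delta$
unchanged and raises its second moment by at most $2H/3$. Hence
\[
\E\big[\Delta(v)+16\eta\Delta(v)^2\big]
\le(128\eta-\kappa)\E X^2+256\eta H+16\eta\Big(\frac92+\frac{2H}3\Big)
\le339\eta H.
\]
Averaging over $s$ with weights $\sum_a\bar\mu(s,a)$ proves the first
claim. This step does not require $\bar\mu$ to be the occupancy measure of
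any policy.

On $\mathcal V$ we have $p_1(v)\ge(2B)^{-S}e^{-\|v-W\|_1/B}$, while $Q$
has density $(2\sqrt H)^{-S}$. Thus
\[
\KL(Q\|p_1)\le S\Lambda+\frac{S\sqrt H+S\kappa H^2+\|V-W\|_1}B.
\]
Since $\kappa H^2\le\eps$, the second claim follows.
\end{proof}

\begin{lemma}\label{lem:pass}
Suppose that $\rho(s)\ge1/(2S)$ for all $s$ and $\|W-V^*\|_1\le4S\eps$.
With probability at least $1-\delta$,
\[
\ip\rho{V^*-V^\pi}\le\eps\quad\text{and}\quad\ip\rho{|U-V^*|}\le\eps.
\]
\end{lemma}

\begin{proof}
The choice of $T$ gives
\begin{equation}\label{eq:T}
\frac{2H}{\eta T}\le\frac{0.02\,\eps}{S(AL+\Lambda)},\qquad
\tau L\le0.02\,\eps.
\end{equation}
By Lemma~\ref{lem:keep}, $\E\exp((V^*(s)-U(s))^+/\tau)\le2$ for each $s$.
Jensen's inequality gives the same bound for the average under $\rho$.
With probability at least $1-\delta/2$, therefore,
\begin{equation}\label{eq:low}
\ip\rho{(V^*-U)^+}\le\tau L\le0.02\,\eps.
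\end{equation}
Assume that \eqref{eq:low} and the event of Lemma~\ref{lem:critic} both
hold; this has probability at least $1-\delta$.

Let $D=\ip\rho{V^*-V^\pi}$. Since $V^*\ge V^\pi$ and $\rho\ge1/(2S)$, we
have $\|V^*-V^\pi\|_1\le2SD$. The distribution in Lemma~\ref{lem:comp}
thus satisfies $\KL(Q\|p_1)\le S(\Lambda+5+2D/\eps)$. As $L\ge2$,
\[
2N+2\KL(Q\|p_1)+L\le S(AL+\Lambda)(7+2D/\eps).
\]
Lemmas~\ref{lem:critic} and~\ref{lem:comp}, together with \eqref{eq:T},
now yield
\[
\ip\rho{U-V^\pi}\le347\eta H^2+0.14\,\eps+0.04D\le0.49\,\eps+0.04D.
\]
Adding \eqref{eq:low} gives $D\le0.51\,\eps+0.04D$, so $D\le0.54\,\eps$.
Consequently $\ip\rho{U-V^*}\le\ip\rho{U-V^\pi}\le0.52\,\eps$, and
\[
\ip\rho{|U-V^*|}=\ip\rho{U-V^*}+2\ip\rho{(V^*-U)^+}\le\eps.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:start}}

Let $\rho'$ be the average of $\rho$ and the uniform distribution, and let
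$J=\lfloor\log_2(H/\eps)\rfloor$. For $j=J,J-1,\dots,0$, run a pass with
distribution $\rho'$, accuracy $\eps_j=2^j\eps$ and confidence parameter
$\delta_j=2^{-j-1}\delta$. The first reference is $W=0$. Each later
reference is the previous output $U$, clipped to $[0,H]$. We call this
sequence of passes a \emph{cascade}, and its output is that of the last
pass.

The first reference satisfies $\|W-V^*\|_1\le SH\le2S\eps_J$. If the
conclusion of Lemma~\ref{lem:pass} holds for pass $j$, the next reference
satisfies $\|W-V^*\|_1\le2S\eps_j=4S\eps_{j-1}$. By induction and
$\rho\le2\rho'$, with probability at least $1-\delta$ the output obeys
\begin{equation}\label{eq:casc}
\ip\rho{V^*-V^\pi}\le2\eps,\qquad\ip\rho{|U-V^*|}\le2\eps.
\end{equation}
The number of queries is at most
\[
C\sum_{j\ge0}\frac{S\big(A(\log(1/\delta)+j)+\Lambda+j\big)H^3}{4^j\eps^2}
\le C'\,\frac{S(A\log(1/\delta)+\Lambda)H^3}{\eps^2}.
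\]
Replacing $\eps$ by $\eps/2$ proves the theorem.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:all}}

We run $M=\lceil4\log(2S/\delta)\rceil$ cascades, each with confidence
parameter $1/64$. As in boosting \cite{fs}, we shift the initial
distribution toward the states that have been served badly.

\textbf{Step 1 -- Evaluating a policy.} Fix $\pi$ and $s$, and let
$k=\lceil128H^2/\eps^2\rceil$. Simulate $k$ trajectories from $s$, ending
each one with probability $1-\gamma$ after every step. Halt if the total
number of queries would exceed $2kH$. Let $K(s)$ be the total undiscounted
reward collected, divided by $k$.

Without the halting rule, the reward $X$ of one trajectory has mean
$V^\pi(s)$. It is at most the geometric length of the trajectory, so
$\E X^j\le j!H^j$. The length has mean $H$ and variance at most $H^2$. Two
applications of Chebyshev's inequality give
\begin{equation}\label{eq:mc1}
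\P\big(K(s)<V^\pi(s)-\eps\big)\le\frac{2H^2}{k\eps^2}+\frac1k\le\frac1{32}.
\end{equation}
For $\theta=1/(k\eps)\le1/(2H)$, the moment bounds give
$\E e^{\theta X}\le\exp(\theta V^\pi(s)+2\theta^2H^2)$. Halting can only
lower $K(s)$, so
\begin{equation}\label{eq:mc2}
\E\exp\big((K(s)-V^\pi(s))^+/\eps\big)\le1+e^{1/64}\le3.
\end{equation}

\textbf{Step 2 -- Every state passes often.} In round $\ell$, let
$\rho_\ell(s)$ be proportional to $2^{F(s)}$, where $F(s)$ counts the
earlier rounds in which $s$ failed. Run a cascade with
$(\rho_\ell,\eps,1/64)$ to obtain $(\pi_\ell,U_\ell)$, and compute
$K_\ell(s)$ for $\pi_\ell$ at every state. State $s$ \emph{passes} if
$U_\ell(s)-K_\ell(s)\le257\eps$, and \emph{fails} otherwise.

When \eqref{eq:casc} holds, $\ip{\rho_\ell}{|U_\ell-V^{\pi_\ell}|}\le4\eps$.
The states with $U_\ell-V^{\pi_\ell}>256\eps$ then have $\rho_\ell$-mass
at most $1/64$. By \eqref{eq:mc1}, the conditional expected
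$\rho_\ell$-mass of the failing states is at most $1/64+1/64+1/32=1/16$.
Hence $\E\sum_s2^{F(s)}\le S(17/16)^M$ at the end. The probability that
some state fails $M/2$ times or more is at most
$S(17/16)^M2^{-M/2}\le Se^{-M/4}$.

\textbf{Step 3 -- Passing is reliable on average.} Let
\[
\zeta_\ell(s)=(V^*(s)-U_\ell(s))^++(K_\ell(s)-V^{\pi_\ell}(s))^+.
\]
Lemma~\ref{lem:keep} holds for every reference, and $\tau\le\eps$ in the
last pass. Combining it with \eqref{eq:mc2}, the conditional expectation
of $e^{\zeta_\ell(s)/\eps}$ given earlier rounds is at most $6$. Therefore
$\sum_\ell\zeta_\ell(s)\le3\eps M$ for all $s$, except with probability
$S6^Me^{-3M}\le Se^{-M}$.

With probability at least $1-\delta$, the conclusions of Steps 2 and 3
both hold. For each $s$, the average of $\zeta_\ell(s)$ over the rounds in
which $s$ passed is then at most $6\eps$. In each such round,
\[
V^*(s)-V^{\pi_\ell}(s)\le257\eps+\zeta_\ell(s),\qquad
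|U_\ell(s)-V^*(s)|\le257\eps+\zeta_\ell(s).
\]
From initial state $s$, let $\pi$ follow a uniformly chosen policy from
these rounds, and let $\widehat V(s)$ be the average of the corresponding
$U_\ell(s)$. Both errors are at most $263\eps$. Each round costs
$O(S(A+\Lambda)H^3/\eps^2)$ queries, and rescaling $\eps$ completes the
proof.\hfill$\square$

\smallskip
\emph{Remark.} Suppose that the rewards are known, $\eps\le\sqrt H$ and
$A\ge\log(SH/\delta)$. Then a single stationary policy can be obtained
within the same bound. Form the MDP whose $\ell$th action at $s$ draws an
action from $\pi_\ell(\cdot|s)$. Its optimal value is at least
$\max_\ell V^{\pi_\ell}\ge V^*-\eps$. Applying Theorem~\ref{thm:aky} to it
costs $O(SMH^3\eps^{-2}\log(SMH/\delta))=O(NMH^3\eps^{-2})$ queries.

\section{Concluding Remarks}\label{sec:con}

We have determined, up to absolute constants, the sample complexity of
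planning in a discounted MDP with a simulator when $\eps\le\sqrt H$ or
$A\ge\log H$. The factor $\log(SA)$ in earlier bounds is a cost of
non-adaptive sampling. With adaptive queries it disappears for a given
start and shrinks to $\log S$ when every start matters.

Some questions remain. For $\eps\gg\sqrt H$ and few actions, our upper and
lower bounds differ by the factor $1+\Lambda/A$. When $S>A^H$, our bounds
for a given start match only at constant confidence. Outside the
conditions of the remark above, the policy of Theorem~\ref{thm:all}
remembers its initial state. Finally, we have counted only queries. Each
step of Algorithm~1 computes the mean of a log-concave density on
$\mathbb R^S$, and it would be useful to attain the same rates with
cheaper updates.

\appendices
\section{Lower Bounds}

We prove Theorems~\ref{thm:lb} and~\ref{thm:na}. The construction combines
the bandit instances of \cite{mt} with slowly absorbing states as in
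\cite{amk} and a tree as in \cite{dom}. The use of the first error in part
(iii) follows the direct sum argument of \cite{mwy}.

There are two absorbing states, $\oplus$ with reward $1$ and $\ominus$
with reward $0$. All other rewards are $0$. At a \emph{leaf} state, an
action with parameter $\theta$ stays at the leaf with probability
$\gamma$, moves to $\oplus$ with probability $\theta/H$, and otherwise
moves to $\ominus$. A \emph{block} is a deterministic tree of depth
$h\le H+1$, possibly $0$, that ends in leaves. Its leaf-action pairs are
called arms and are numbered $0,\dots,n$.

Let $\alpha=10^4\eps/H\le1/10$. In a block of type $0$, we set
$\theta_0=1/2+\alpha$ and all other parameters to $1/2$. Type $j\ge1$
differs only in that $\theta_j=1/2+2\alpha$.

The probability of staying at a leaf does not depend on $\theta$. Hence
any policy defines discounted frequencies $\phi_0,\dots,\phi_n$ that sum
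to one and do not depend on the type. Its value at the root is
$\beta\sum_j\phi_j\theta_j$, where
\[
\beta=\frac{\gamma^{h+1}H}{1+\gamma}\ge\frac H{24}.
\]
Call a block \emph{wrong} if its best arm has frequency at most $1/2$. The
loss at the root of a wrong block is at least $\beta\alpha/2>200\eps$. The
divergence between the answers to one query of arm $j$ under types $0$ and
$j$ is at most $16\alpha^2/H$, in either direction.

\begin{lemma}\label{lem:block}
Fix a block, and let the rest of the MDP be random and independent of its
type. Let $P_j$ be the law of the whole experiment when the type is $j$.
Suppose that an event $\mathcal E$ has $P_0(\mathcal E)\ge1/2$ and
$n^{-1}\sum_{j\ge1}P_j(\mathcal E)\le p$. Then the expected number of
queries to the block under $P_0$ is at least
\[
\frac{nH}{32\alpha^2}\log\frac1{4p}.
\]
\end{lemma}

\begin{proof}
Let $n_j$ be the expected number of queries to arm $j$ under $P_0$. The
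chain rule and the data processing inequality give
\[
\frac{16\alpha^2n_j}H\ge\KL(P_0\|P_j)
\ge\frac12\log\frac1{P_j(\mathcal E)}-\log2.
\]
Sum over $j\ge1$ and apply Jensen's inequality.
\end{proof}

In what follows, $T$ is the worst-case number of queries.

\textbf{Part (ii).} Use one block with $m=\lfloor(S-2)/3\rfloor$ leaves
and depth $h=\lceil\log_Am\rceil\le H+1$. It has at most $2m$ internal
nodes, and any unused states are copies of $\ominus$. Here
$n=mA-1\ge N/14$. Start at the root and take
$\mathcal E=\{\phi_0>1/2\}$. Then $P_0(\mathcal E)\ge1-\delta$ and
$P_j(\mathcal E)\le\delta$, so Lemma~\ref{lem:block} gives the claim.

\textbf{Parts (i) and (iii).} Use $m=S-2$ blocks of depth $0$, so that
$n=A-1$. Draw their types independently: $0$ with probability $1/2$, and
otherwise uniformly from $\{1,\dots,n\}$.

For (i), let $\rho$ be uniform on the blocks. An $\eps$-optimal policy has
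at most $m/200$ wrong blocks, so the expected number of wrong blocks is at
most $m/100$. By Markov's inequality, some block is wrong with probability
at most $0.03$ and receives at most $3T/m$ queries in expectation. For
this block, $\mathcal E=\{\phi_0>1/2\}$ satisfies Lemma~\ref{lem:block}
with $p=0.06$. Its expected number of queries under $P_0$ is at most
$6T/m$. Hence $T\ge cNH/\alpha^2$.

For (iii), order the blocks, and let $\mathcal F_b$ be the event that $b$
is the first wrong block. These events are disjoint and have total
probability at most $\delta$. Some block $b$ therefore has
$\P(\mathcal F_b)\le3\delta/m$ and receives at most $3T/m$ queries in
expectation. Let $\mathcal E$ be the event that no earlier block is wrong
and $\phi_0>1/2$ in block $b$. Then $P_0(\mathcal E)\ge1-\delta$. Under
any type $j\ge1$, $\mathcal E$ implies $\mathcal F_b$, so we may take
$p=6\delta/m$. Lemma~\ref{lem:block} gives
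$T\ge cNH\alpha^{-2}\log(m/(24\delta))$, which proves (iii).

\textbf{Theorem~\ref{thm:na}.} Use the block of part (ii), with type
uniform on $\{1,\dots,n\}$. The numbers of queries to the arms do not
depend on the answers. The mutual information between the type and the
data is therefore at most
\[
\frac1n\sum_{j\ge1}\KL(P_j\|P_0)\le\frac{16\alpha^2T}{nH}.
\]
An $\eps$-optimal policy identifies the type. By Fano's inequality, the
information is at least $(1-\delta)\log n-\log2$. For $n\ge4$ this gives
$T\ge cNH^3\eps^{-2}\log N$. Part (ii) covers $n<4$ and supplies the term
$\log(1/\delta)$.\hfill$\square$

\end{document}
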